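\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ideal}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Classifying Ding's Schubert varieties]{Classifying Ding's Schubert varieties:\\ a short proof by roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding attached a smooth Schubert variety $X_\lambda$ to a Ferrers board of shape $\lambda$. Develin, Martin and Reiner proved that the integral cohomology ring of $X_\lambda$ determines the indecomposable components of $\lambda$, and hence the variety.

We give a short proof of their theorem. The necessary facts about nilpotent linear forms come from evaluating the relations of the ring at points whose coordinates are roots of unity or zero. A general lemma on tensor products then separates the components.
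\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our purpose is to give a short, self-contained proof of the classification of Ding's Schubert varieties, due to Develin, Martin and Reiner \cite{DMR}. We start with the question in rook theory from which it arose.

Let $\lambda=(\lambda_1\le\cdots\le\lambda_n)$ be a partition, always assumed to satisfy $\lambda_i\ge i$ for all $i$. Its \emph{Ferrers board} has left-justified rows of lengths $\lambda_1,\dots,\lambda_n$. Two boards are \emph{rook-equivalent} if, for every $k$, they admit equally many placements of $k$ non-attacking rooks. Goldman, Joichi and White \cite{GJW} showed that among Ferrers boards with $n$ rows, the multiset $\{\lambda_i-i\}$ is a complete invariant for this relation. Ding \cite{Ding1,Ding2} found the same invariant in the Betti numbers of the variety
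$$
X_\lambda=\{\,V_1\subset\cdots\subset V_n \;:\; \dim V_i=i,\ V_i\subset\C^{\lambda_i}\,\},
$$
where $\C^1\subset\C^2\subset\cdots$ is a fixed flag. The multiplication in cohomology carries more information. For example, it distinguishes the rook-equivalent boards $(3,3)$ and $(2,4)$.

To say exactly what it detects, call a nonempty partition \emph{indecomposable} if $\lambda_i>i$ for all $i$. If instead $\lambda_j=j$ for some $j$, then $V_j=\C^j$ at every point of $X_\lambda$, and therefore
$$
X_\lambda\cong X_{(\lambda_1,\dots,\lambda_{j-1})}\times X_{(\lambda_{j+1}-j,\dots,\lambda_n-j)}.
$$
Splitting as often as possible, and discarding empty partitions (whose varieties are points), we arrive at
\begin{equation}\label{product}
X_\lambda\cong X_{\lambda^{(1)}}\times\cdots\times X_{\lambda^{(s)}}
\end{equation}
with every $\lambda^{(i)}$ indecomposable. These are the \emph{indecomposable components} of $\lambda$.

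\begin{thm}[Develin, Martin and Reiner]\label{main}
For partitions $\lambda$ and $\mu$, possibly with different numbers of parts, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\lambda$ and $\mu$ have the same indecomposable components, counted with multiplicity.
\item[(ii)] $X_\lambda$ and $X_\mu$ are isomorphic varieties.
\item[(iii)] $H^*(X_\lambda;\Z)$ and $H^*(X_\mu;\Z)$ are isomorphic graded rings.
\end{enumerate}
\end{thm}

By \eqref{product}, (i) implies (ii), which implies (iii). So the task is to deduce (i) from (iii). The only earlier proof that we know is the one in \cite{DMR}. Richmond and Slofstra \cite{RS} and Chen \cite{Chen} have since solved the isomorphism problem for other large families of Schubert varieties. Their arguments use the Schubert basis as well as the ring, and an isomorphism as in (iii) need not respect that basis.

We keep the plan of \cite{DMR}: study the linear forms of least nilpotence order, divide by them, and show that tensor factors are unique. We also borrow a device from \cite[\S4]{DMR}, where a linear form in the cohomology of the \emph{complete} flag manifold is evaluated at the orderings of the roots of unity, and orderings that differ by a transposition are compared. (Nilpotence orders for flag manifolds were studied earlier in \cite{BHH}.) The savings come from three changes.

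First, if some coordinates are allowed to be zero, the evaluation device applies directly to every indecomposable $\lambda$. This replaces the separate treatment of the flag manifold, the Gr\"obner reductions and the list of nilpotent forms in \cite[\S\S3--5]{DMR}. Second, we divide by all forms of least nilpotence order at once. We therefore need only their span, and never have to tell one such form from another. Third, uniqueness of tensor factors follows from a few lines that use nothing specific to $X_\lambda$.

Section~\ref{review} derives the presentation of the cohomology ring. Section~\ref{roots} evaluates its relations, and Section~\ref{nilpotence} applies the result to linear forms. Section~\ref{indec} recovers an indecomposable partition from its cohomology ring, even with rational coefficients, and Section~\ref{dec} finishes the proof. The outside results used are the Whitney sum, projective bundle and K\"unneth formulas.

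%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of the ring $H^*(X_\lambda;\Z)$}\label{review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The facts in this section are known \cite{GR,DMR}; we include their proofs. Write $h_d$ for the complete homogeneous symmetric polynomial of degree $d$, so that
\begin{equation}\label{genfun}
\sum_{d\ge0}h_d(x_1,\dots,x_i)\,t^d=\prod_{l=1}^i\frac1{1-x_lt}.
\end{equation}
Give each variable degree $1$, and put
$$
d_i=\lambda_i-i+1,\qquad G_i=h_{d_i}(x_1,\dots,x_i),\qquad
R^\lambda=\Z[x_1,\dots,x_n]/\ideal{G_1,\dots,G_n}.
$$
We abbreviate $R^\lambda\otimes\Q$ to $R^\lambda_\Q$. Elements of degree $1$ are called \emph{linear forms}. The \emph{nilpotence order} of $f$ is the least $p$ with $f^p=0$.

\begin{thm}[Gasharov and Reiner \cite{GR}]\label{presentation}
Sending $x_i$ to $-c_1(V_i/V_{i-1})$, where $V_0=0$, defines a ring isomorphism $R^\lambda\to H^*(X_\lambda;\Z)$ that doubles degrees.
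\end{thm}

\begin{proof}
Let $E$ be a complex vector bundle of rank $d$ on a compact manifold $Y$. The projective bundle formula \cite[Chapter 17]{Hus} says that the cohomology ring of the bundle of lines in $E$ is $H^*(Y;\Z)[x]/\ideal{\sum_p c_p(E)x^{d-p}}$, where $-x$ is the first Chern class of the tautological line bundle.

Now $X_\lambda$ is the bundle of lines in $E=\C^{\lambda_n}/V_{n-1}$ over $Y=X_{(\lambda_1,\dots,\lambda_{n-1})}$. Here $E$ has rank $d_n$, and $c_p(E)=h_p(x_1,\dots,x_{n-1})$ by the Whitney formula and \eqref{genfun}. The new relation is thus $\sum_p h_p(x_1,\dots,x_{n-1})x_n^{d_n-p}=G_n$, and the theorem follows by induction on $n$.
\end{proof}

\begin{cor}\label{basics}
Let $\lambda$ be indecomposable.
\begin{enumerate}
\item[(a)] The monomials $x_1^{p_1}\cdots x_n^{p_n}$ with $0\le p_i<d_i$ form a $\Z$-basis of $R^\lambda$. In particular, $x_1,\dots,x_n$ is a basis for the linear forms, and appending rows to $\lambda$ embeds $R^\lambda$ in the ring of the longer partition.
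\item[(b)] $x_i^{\lambda_i}=0$ in $R^\lambda$ for every $i$.
\item[(c)] For $r<n$, the partition $\nu=(\lambda_{r+1}-r,\dots,\lambda_n-r)$ is indecomposable, and $R^\lambda/\ideal{x_1,\dots,x_r}\cong R^\nu$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) holds because $G_i$ is monic of degree $d_i\ge2$ in $x_i$ and involves no later variable. For (b), the bundle $V_{i-1}\oplus\C^{\lambda_i}/V_i$ has rank $\lambda_i-1$ and total Chern class $(1-x_i)^{-1}$. For (c), set $x_1=\cdots=x_r=0$ in the $G_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relations at roots of unity}\label{roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next, $\lambda$ is indecomposable and $k=\lambda_1\ge2$. Let $v\in\C^n$ be a point whose nonzero coordinates are distinct $k$th roots of unity, and let $m_i(v)$ be the number of $k$th roots of unity missing from $v_1,\dots,v_i$. Call $v$ \emph{admissible} if
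$$
m_i(v)\le\lambda_i-i\qquad\text{for all }i.
$$
Rook placements explain this definition. Label the first $k$ columns of the board by the $k$th roots of unity and the remaining columns by $0$. Then the labels of $n$ non-attacking rooks, read row by row, form an admissible point.

\begin{lem}\label{evaluation}
Let $F\in\Q[x_1,\dots,x_n]$ be homogeneous of degree at most $k$, and suppose that $F=0$ in $R^\lambda_\Q$.
\begin{enumerate}
\item[(a)] $F$ takes the same value at all admissible points. This value is rational, and is zero if $\deg F<k$.
\item[(b)] If $v$ is admissible, $v_j=0$, and $m_i(v)<\lambda_i-i$ for all $i\ge j$, then $\partial_jF(v)=0$, where $\partial_j=\partial/\partial x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
At an admissible point $v$, the series \eqref{genfun} equals $\prod_\zeta(1-\zeta t)/(1-t^k)$, where $\zeta$ runs over the roots missing from $v_1,\dots,v_i$. The numerator has degree $m_i(v)$ and constant term $1$. Hence
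\begin{equation}\label{values}
h_d(v_1,\dots,v_i)=
\begin{cases}
0&\text{if } m_i(v)<d<k,\\
1&\text{if } m_i(v)<d=k.
\end{cases}
\end{equation}
Write $F=\sum q_iG_i$, summing over the $i$ with $d_i\le\deg F$, where $q_i\in\Q[x_1,\dots,x_n]$ is homogeneous of degree $\deg F-d_i$. By \eqref{values}, in each term either $d_i<k$ and $G_i(v)=0$, or else $d_i=k$, $G_i(v)=1$ and $q_i$ is constant. This proves (a).

It also shows that $\partial_jF(v)=\sum q_i(v)\,\partial_jG_i(v)$. For $i<j$, the polynomial $G_i$ does not involve $x_j$. For $i\ge j$, the hypothesis $v_j=0$ gives $\partial_jG_i(v)=h_{d_i-1}(v_1,\dots,v_i)$. This vanishes by \eqref{values}, since $m_i(v)<d_i-1<k$. So (b) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear forms of least nilpotence order}\label{nilpotence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

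The next result says which variables can occur in a linear form whose $k$th power vanishes. It takes the place of the full list of such forms in \cite[Theorem 5.1]{DMR}.

\begin{thm}\label{nilpotents}
Let $\lambda$ be indecomposable, $k=\lambda_1$, and let $f=\sum a_ix_i$ be a nonzero linear form with $f^k=0$ in $R^\lambda_\Q$.
\begin{enumerate}
\item[(a)] $f^{k-1}\ne0$.
\item[(b)] If $a_j\ne0$ and $\lambda_j>k$, then $j=k$ and $(\lambda_1,\dots,\lambda_k)=(k,\dots,k,k+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{basics}(a), we may append rows of lengths $\lambda_n+1,\lambda_n+2,\dots$, with coefficients $a_i=0$, and so assume that $n>k$. By Lemma~\ref{evaluation}(a), there is a rational number $c$ with
\begin{equation}\label{constant}
f(v)^k=c\qquad\text{for every admissible }v.
\end{equation}

Call $v=(\zeta_1,\dots,\zeta_k,0,\dots,0)$ \emph{standard} if $\zeta_1,\dots,\zeta_k$ are the $k$th roots of unity in some order. Such a point is admissible, as $m_i(v)=\max(k-i,0)$. Given $j$ with $\lambda_j>k$, let $v^{(j)}$ be the result of exchanging coordinates $j$ and $k+1$ of $v$ (so $v^{(j)}=v$ if $j>k$). Its $j$th coordinate is zero. The numbers $m_i$ with $i<j$ are unchanged, while
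\begin{equation}\label{shifted}
m_i(v^{(j)})=\max(k+1-i,\,0)\le\lambda_i-i\qquad\text{for }i\ge j.
\end{equation}
Thus $v^{(j)}$ is admissible too.

\medskip\noindent{\sf Step 1:} $c\neq0$.

Suppose instead that $f$ vanishes at every admissible point. The point $(\zeta_1,\dots,\zeta_{k-1},0,\dots,0)$ has $m_i=\max(k-i,1)$, so it is admissible because $\lambda$ is indecomposable. It stays admissible when any one of its zeros is replaced by $\zeta_k$. Hence $a_j=0$ for all $j\ge k$. For $i<k$, exchanging coordinates $i$ and $k$ of a standard point gives $(a_i-a_k)(\zeta_i-\zeta_k)=0$. So $f=0$, a contradiction.

Part (a) follows, since $f^{k-1}=0$ would force $c=0$ by Lemma~\ref{evaluation}(a).

\medskip\noindent{\sf Step 2:} If $\lambda_j\ge k+2$, then $a_j=0$. In particular, $a_{k+1}=0$.

Here the inequalities \eqref{shifted} are strict. Lemma~\ref{evaluation}(b), applied to $F=f^k$, gives $k\,a_j\,f(v^{(j)})^{k-1}=0$, and $f(v^{(j)})\ne0$ by Step 1.

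\medskip\noindent{\sf Step 3:} If $\lambda_j>k$ and $a_j\ne0$, then $a_l=a_j/2$ for all $l\le k$ with $l\ne j$.

By Step 2 we have $\lambda_j=k+1$, so $j\le k$. Let $v$ be any standard point with $v_j=1$. Since $a_{k+1}=0$, we have $f(v^{(j)})=f(v)-a_j$. By \eqref{constant}, this number has the same modulus as $f(v)$. As $a_j$ is real and nonzero, it follows that
\begin{equation}\label{realpart}
\operatorname{Re}f(v)=a_j/2 .
\end{equation}
Therefore $f(v^{(j)})=-\overline{f(v)}$. Taking $k$th powers gives $c=(-1)^kc$, so $k$ is even.

We may thus choose $v$ with $v_j=1$ and $v_l=-1$. For any other index $i\le k$, equation \eqref{realpart} still holds after coordinates $i$ and $l$ are exchanged. So $(a_i-a_l)(\operatorname{Re}v_i+1)=0$, and $a_i=a_l$. Because the $k$th roots of unity sum to zero, we get $f(v)=a_j-a_l$, and \eqref{realpart} yields $a_l=a_j/2$.

\medskip
To finish, let $j$ be as in (b); we have seen that $j\le k$ and $\lambda_j=k+1$. If a second index $l\le k$ had $\lambda_l>k$, then Step 3 would give first $a_l=a_j/2\neq0$ and then $a_j=a_l/2$, which is absurd. So $j$ is the only index in $\{1,\dots,k\}$ whose part exceeds $k$. Since $\lambda_k>k$, this proves (b).
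\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The indecomposable case}\label{indec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now read off an indecomposable partition from its ring, several rows at a time.

\begin{thm}\label{recover}
An indecomposable partition $\lambda$ is determined by the isomorphism class of the graded ring $R^\lambda_\Q$, and hence by that of $R^\lambda$.
\end{thm}

\begin{proof}
We use induction on $n$, which is the dimension of the space of linear forms. By Theorem~\ref{nilpotents}(a) and the relation $x_1^{\lambda_1}=0$, the number $k=\lambda_1$ is the least nilpotence order of a nonzero linear form. So the graded ring determines $k$, the span $W$ of all linear forms $f$ with $f^k=0$, and the number $r=\dim W\ge1$. We claim that
\begin{equation}\label{span}
W=\Q x_1+\cdots+\Q x_r
\qquad\text{and}\qquad
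\lambda_i=\max(k,\,i+1)\ \text{ for } i\le r.
\end{equation}

Let $m$ be the number of parts equal to $k$. Then $m<k$ because $\lambda$ is indecomposable, and $x_1,\dots,x_m\in W$ by Corollary~\ref{basics}(b). If these variables span $W$, then \eqref{span} holds with $r=m$. If not, Theorem~\ref{nilpotents}(b) shows that $m=k-1$, that $\lambda_k=k+1$, and that $x_k$ is the only further variable occurring in $W$. Then \eqref{span} holds with $r=k$.

By \eqref{span}, the ring determines $\lambda_1,\dots,\lambda_r$. If $r<n$, it also determines $R^\lambda_\Q/\ideal{W}\cong R^\nu_\Q$, with $\nu$ as in Corollary~\ref{basics}(c). By induction it determines $\nu$, and so the remaining parts of $\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposable case}\label{dec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

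For an arbitrary partition, \eqref{product} and the K\"unneth formula give
\begin{equation}\label{kunneth}
R^\lambda\cong R^{\lambda^{(1)}}\otimes\cdots\otimes R^{\lambda^{(s)}},
\end{equation}
since the factors are free abelian groups. We must show that the ring determines these factors.

By an \emph{algebra} we shall mean a commutative graded ring $R=\Z\oplus R_1\oplus R_2\oplus\cdots$ that is generated by $R_1$ and is free of finite rank over $\Z$. For subalgebras $A$ and $B$, we write $R=A\otimes B$ if multiplication $A\otimes B\to R$ is an isomorphism; then $R_1=A_1\oplus B_1$. An algebra $R\ne\Z$ is \emph{tensor-indecomposable} if this happens only when $A=\Z$ or $B=\Z$.

Suppose that $R=A\otimes B$, $a\in A_1$ and $b\in B_1$. Let $a^p$ and $b^q$ be the last nonzero powers of $a$ and $b$, with the convention $0^0=1$. As in \cite[Lemma 7.1]{DMR}, the binomial theorem gives
\begin{equation}\label{binomial}
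(a+b)^{p+q}=\binom{p+q}{p}\,a^p\otimes b^q\ne0 .
\end{equation}
Observe that this nonzero power of $a+b$ is annihilated by $a$. That is enough to compare any two decompositions.

\begin{lem}\label{refine}
Let $R=A\otimes B=C\otimes D$ be an algebra, with $A$ tensor-indecomposable. Then $A\subset C$ or $A\subset D$.
\end{lem}

\begin{proof}
Let $f\in A_1$, and write $f=c+d$ with $c\in C_1$ and $d\in D_1$. By \eqref{binomial}, applied to $C\otimes D$, there is an $e\ge0$ with $f^e\ne0$ and $f^ec=0$. Now write $c=a+b$ with $a\in A_1$ and $b\in B_1$. The component of $f^ec$ in $A\otimes B_1$ is $f^e\otimes b$, so $b=0$. Thus $c$, and with it $d$, lies in $A_1$. This proves that
$$
A_1=(A_1\cap C_1)\oplus(A_1\cap D_1).
$$
Let $C'\subset C$ and $D'\subset D$ be the subalgebras generated by the two summands. The map $C'\otimes D'\to C\otimes D=R$ is injective, because all four factors are free abelian groups, and its image is $A$. Hence $A=C'\otimes D'$, and one of $C',D'$ is $\Z$.
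\end{proof}

Unique factorization for tensor products over fields has been studied by Body and Douglas \cite{BD}, and recently by Sakurai \cite{Sak}. The use of a last nonzero power above is adapted from the well-known proof that a finite-dimensional graded $\Q$-algebra generated by linear forms has no nonzero derivation of negative degree.

The next proposition is \cite[Proposition 7.4]{DMR}. We follow the induction given there, with a shorter ending.

\begin{prop}\label{prime}
If $\lambda$ is indecomposable, then $R^\lambda$ is tensor-indecomposable.
\end{prop}

\begin{proof}
If $n=1$, then $R^\lambda_1$ has rank one and there is nothing to prove. Let $n\ge2$ and $k=\lambda_1$, and suppose that $R^\lambda=A\otimes B$ with $A,B\ne\Z$. Write $x_1=a+b$ with $a\in A_1$ and $b\in B_1$. If both were nonzero, then Theorem~\ref{nilpotents}(a) would give $p+q\ge2k-2\ge k$ in \eqref{binomial}, contradicting $x_1^k=0$. So we may assume that $x_1\in A$, and then
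$$
R^\lambda/\ideal{x_1}=(A/x_1A)\otimes B .
$$
The left side is tensor-indecomposable, by Corollary~\ref{basics}(c) and induction. The ring $A/x_1A$ is additively a direct summand of it, and so is an algebra. Therefore $A/x_1A=\Z$, and $B\to R^\lambda/\ideal{x_1}$ is an isomorphism.

Put $d=d_2\ge2$. The relation $G_2$ says that $x_2^d=0$ in $R^\lambda/\ideal{x_1}$. The preimage of $x_2$ in $B$ has the form $x_2+\alpha x_1$ with $\alpha\in\Z$, so in $R^\lambda$ we have
$$
0=(x_2+\alpha x_1)^d-G_2=\sum_{i=1}^{d}\left(\binom di\alpha^i-1\right)x_1^ix_2^{d-i}.
$$
The monomials with $i\ge k$ vanish, and those with $i<k$ belong to the basis of Corollary~\ref{basics}(a). The term $i=1$ therefore gives $d\alpha=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (iii). By Theorem~\ref{presentation} and \eqref{kunneth}, a single algebra has two decompositions
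$$
A^{(1)}\otimes\cdots\otimes A^{(s)}=C^{(1)}\otimes\cdots\otimes C^{(t)},
\qquad A^{(i)}\cong R^{\lambda^{(i)}},\quad C^{(j)}\cong R^{\mu^{(j)}}.
$$
All the factors are tensor-indecomposable by Proposition~\ref{prime}. Fix $i$, and choose $j$ so that $A^{(i)}_1$ has nonzero projection to $C^{(j)}_1$. Apply Lemma~\ref{refine} with $C=C^{(j)}$ and with $D$ the product of the other factors on the right. It gives $A^{(i)}\subset C^{(j)}$. In the same way, $C^{(j)}\subset A^{(i')}$ for some $i'$. Distinct factors of a decomposition share no nonzero linear form, so $i'=i$ and $A^{(i)}=C^{(j)}$.

By symmetry, the two decompositions consist of the same subalgebras. Theorem~\ref{recover} shows that the corresponding components of $\lambda$ and $\mu$ are equal, which is (i).
\end{proof}

\begin{remark}
Integer coefficients were needed only to exclude $d\alpha=1$, and there they cannot be avoided. For $\lambda=(2,d+1)$ with $d\ge2$, the substitution $y=x_2+x_1/d$ gives
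$$
R^\lambda_\Q\cong\Q[x_1,y]/\ideal{x_1^2,\,y^d}\cong H^*(\PP^1\times\PP^{d-1};\Q),
$$
which is also the rational cohomology ring for a partition with the two components $(2)$ and $(d)$. The case $d=2$ appears in \cite[Remark 7.6]{DMR}. By Theorem~\ref{recover}, no such coincidence occurs between two different indecomposable partitions.
\end{remark}

\end{document}
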